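\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand*{\Ab}{\mathbb{A}}
\newcommand*{\Rb}{\mathbb{R}}
\newcommand*{\Cb}{\mathbb{C}}
\newcommand*{\Eb}{\mathbb{E}}
\newcommand*{\cL}{\mathcal{L}}
\newcommand*{\cT}{\mathcal{T}}
\newcommand*{\la}{\langle}
\newcommand*{\ra}{\rangle}
\newcommand*{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand*{\ii}{\mathrm{i}}
\newcommand*{\ee}{\mathrm{e}}
\newcommand*{\dd}{\mathrm{d}}
\newcommand*{\eul}{\mathsf{e}}
\newcommand*{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Signature Cumulants of Finite Order and a\\
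Marcinkiewicz Theorem for Expected Signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we prove the conjecture of Chevyrev, Friz and Ravot Licheri that
a polynomial signature cumulant is at most quadratic in Lie polynomials. We
obtain a complete classification: a polynomial is the logarithm of the
expectation of a random group-like series if and only if it is a Lie polynomial
plus a sum of squares of Lie polynomials, and the random series then has the
law of a Brownian motion with drift at time one. The classification of
cumulants extends from polynomials to all series with positive radius of
convergence and finite Poincar\'e--Birkhoff--Witt degree. It also extends from
geometric signatures to It\^o signatures with jumps. The proof expands the
cumulant in primitive elements, represents these by linear vector fields that
are almost diagonal on polynomials of high degree, and applies the
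Perron--Frobenius theorem for positive maps. We show that the corresponding
statement on the Heisenberg group is false.

\medskip
\noindent\textbf{Keywords} expected signature, signature cumulants,
Marcinkiewicz theorem, quasi-shuffle algebra, Eulerian idempotent
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

We study the logarithm of the expectation of a random signature. Marcinkiewicz
\cite{Mar} proved in 1939 that a real random variable with finitely many
non-zero cumulants is Gaussian, possibly degenerate. Our goal is to decide
whether Brownian motion is singled out in the same way among random
signatures. For a random path the expected signature plays the part of the
moment generating function. It underlies cubature methods for stochastic
differential equations, see Lyons \& Victoir \cite{LV}, and Chevyrev \& Lyons
\cite{CL} showed that it determines the law of the signature when its radius of
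convergence is infinite. Its logarithm is known as the signature cumulant. It
was computed for L\'evy processes by Friz \& Shekhar \cite{FS}, and studied in
general by Bonnier \& Oberhauser \cite{BO} and Friz, Hager \& Tapia \cite{FHT}.

Let $X$ be a random group-like series in $d$ non-commuting variables with
integrable coefficients, and let $K=\log\Eb[X]$. The basic example is the value
at time one of the solution to the Stratonovich equation
\begin{equation}\label{eq:BM}
  \dd X_t=X_t\Bigl(H_0\,\dd t+\sum_{r\ge1}H_r\circ\dd W^r_t\Bigr),
  \qquad X_0=\mathbf 1,
\end{equation}
where the $W^r$ are independent Wiener processes and the $H_r$ belong to the
free Lie algebra $\cL$. Its cumulant is
\begin{equation}\label{eq:Gauss}
  K=H_0+\frac12\sum_{r\ge1}H_r^2 .
\end{equation}
Chevyrev, Friz \& Ravot Licheri \cite[Conjecture 1]{CFR} conjecture that every
polynomial signature cumulant lies in $\cL+\cL\cL$, that is, it is a linear
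combination of products of at most two Lie polynomials. They obtain three
partial results. The first reduces the conjecture to the classical theorem when
the Lie polynomials making up $K$ commute in a suitable finite-dimensional
quotient of $\cL$. The second excludes polynomials whose highest weighted
component is a non-zero multiple of $H^k$, with $H\in\cL$ and $k\ge3$. The third
shows that the lowest weighted component of $K$ has the form \eqref{eq:Gauss}.
See Theorems 1.2--1.4 in \cite{CFR}. The general case is left open there. An
earlier non-commutative Marcinkiewicz theorem, for a different notion of
cumulant, is due to Baumann \& Hegerfeldt \cite{BH}.

For It\^o signatures we use an idea of Ebrahimi-Fard, Patras \& Wiese \cite{EPW}.
They encode the flow of a L\'evy-driven equation by the identity map of a
quasi-shuffle Hopf algebra, and use the convolution logarithm of the identity
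to pass to primitive generators. Differential operators of higher order are
thereby rewritten as compositions of vector fields. We apply this to the
cumulant in place of the flow. The change of basis of
\cite{EPW} reduces It\^o signatures to geometric ones. A similar expansion of
the identity writes $K$ as a differential operator in primitive elements. The
order $m$ of this operator is the Poincar\'e--Birkhoff--Witt degree of $K$,
whose description through the convolution logarithm is also used in \cite{CFR}.

To show that $m\le2$ we imitate the scalar inequality
$|\Eb\,\ee^{\zeta Z}|^2\le\Eb\,\ee^{2(\operatorname{Re}\zeta)Z}$. The obstacle is
that commutators vanish in every one-dimensional representation. The new
ingredient is a family of linear vector fields, built from the rotation of
words, for which \emph{all} Lie polynomials up to a given degree act almost
diagonally on a space of polynomials. Spectral bounds in matrix representations
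already appear in \cite{CFR}. Here we combine them with the observation that
the Perron eigenvector of a positive map is a positive semidefinite matrix,
which has an entry of largest modulus on its diagonal.

The new results are the following:
\begin{enumerate}
\item we prove the conjecture of Chevyrev, Friz and Ravot Licheri;
\item we show that the polynomial signature cumulants are exactly the
polynomials \eqref{eq:Gauss}, and we identify the corresponding laws;
\item we extend the classification of cumulants to all series of finite order
with positive radius of convergence;
\item we obtain these results for quasi-shuffle algebras, which cover It\^o
signatures with jumps, and the polynomial case for branched signatures;
\item we show that the theorem fails on the Heisenberg group, so that freeness
of the primitive generators cannot be dropped.
\end{enumerate}

Section \ref{sec:char} introduces random characters and the order of a
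cumulant. The two changes of basis are carried out in Section \ref{sec:basis}.
In Section \ref{sec:pos} we turn positivity into a spectral inequality. The
vector fields are constructed in Section \ref{sec:vf}, where we prove that the
order is at most two, and Section \ref{sec:quad} treats the quadratic part. The
main theorem is stated and proved in Section \ref{sec:main}. Section
\ref{sec:end} contains final remarks.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Random characters and cumulants}\label{sec:char}

Let $\Ab$ be an alphabet with a grading $g\colon\Ab\to\{1,2,\ldots\}$ and
finitely many letters in each grade. Let $[\cdot,\cdot]$ be a commutative
associative product on the linear span of $\Ab$ such that, for letters $a$ and
$b$, the bracket $[a,b]$ is either zero or a letter of grade $g(a)+g(b)$. We
write $|w|$ for the length of a word, $g(w)$ for the sum of the grades of its
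letters, and $\mathbf 1$ for the empty word. The quasi-shuffle product on the
span $\Rb\la\Ab\ra$ of all words has unit $\mathbf 1$ and satisfies
\[
  ua\star vb=(u\star vb)a+(ua\star v)b+(u\star v)[a,b].
\]
Together with deconcatenation $\Delta$ it makes $\Rb\la\Ab\ra$ a graded
commutative Hopf algebra \cite{Hof}. If the bracket is zero, then $\star$ is the
shuffle product $\sh$.

Linear forms on $\Rb\la\Ab\ra$ are written as series
$F=\sum_w\la w,F\ra\,\ov w$ in dual words, and are multiplied by concatenation.
A series is a \emph{character} if it is a unital algebra morphism for $\star$.
It is \emph{primitive} if it vanishes on $\mathbf 1$ and on $u\star v$ for all
non-empty words $u,v$. For the shuffle product the characters are the
group-like series, and the primitive polynomials form the free Lie algebra
$\cL$ on the dual letters \cite{Reu}.

\begin{definition}[Cumulant]
A \emph{random character} is a random variable $X$ with values in the
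characters such that every coefficient $X_w:=\la w,X\ra$ is integrable. Its
\emph{cumulant} is the series $K=\log\Eb[X]$.
\end{definition}

Since $X_uX_v=\la u\star v,X\ra$, the coefficients have moments of all orders.

\begin{definition}[Order and convergence]
Let $K$ be a series with $\la\mathbf 1,K\ra=0$. Its \emph{order} is the least
$m\ge0$ such that $\la w_0\star\cdots\star w_m,K\ra=0$ for all non-empty words
$w_0,\ldots,w_m$, and is infinite if there is no such $m$. We call $K$
\emph{convergent} if $|\la w,K\ra|\le C^{g(w)}$ for some $C\ge1$ and all $w$.
\end{definition}

Every polynomial without constant term is convergent and of finite order.

\begin{remark}
\begin{enumerate}
\item The setting of \cite{CFR} is $\Ab=\{1,\ldots,d\}$ with $g=1$ and zero
bracket.
\item Let $Z$ be an $\Rb^d$-valued semimartingale. Take as letters the
non-empty multisets in $\{1,\ldots,d\}$, graded by size, with union as the
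bracket. Attach to each letter the corresponding iterated square bracket of
components of $Z$. The iterated It\^o integrals of these processes form a
character, see \cite{CEMW,EPW}. This is the It\^o signature of $Z$.
\item For $d=1$ write $1^{(k)}$ for the letter of grade $k$. The dual letter
$\ov{1^{(k)}}$ has order $k$. On the unit time interval, the It\^o signature of
a Wiener process has cumulant $\ov{1^{(2)}}$, and that of a standard Poisson
process has cumulant $\sum_{k\ge1}\ov{1^{(k)}}$. The latter is convergent and
of infinite order.
\end{enumerate}
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two changes of basis}\label{sec:basis}

The dual letters need not be primitive, and the first change of basis repairs
this. For a non-empty word $u$ let $[u]$ be the bracket of all its letters. Put
$\mathbf 1^0=\mathbf 1$ and
\begin{equation}\label{eq:Hof}
  w^0=\sum_{n\ge1}\ \sum_{w=u_1\cdots u_n}
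      \frac{[u_1]\cdots[u_n]}{|u_1|!\cdots|u_n|!}.
\end{equation}
Here and below, factorisations are into non-empty words.

\begin{proposition}[\cite{Hof}, {\cite[Section 6]{EPW}}]\label{prop:Hof}
The elements $w^0$ form a homogeneous basis of $\Rb\la\Ab\ra$ in which
\[
  u^0\star v^0=(u\sh v)^0,\qquad
  \Delta(a_1\cdots a_n)^0=\sum_{k=0}^n(a_1\cdots a_k)^0\otimes(a_{k+1}\cdots a_n)^0 .
\]
The dual basis consists of the words in the primitive elements
\[
  \ov a^{\,0}=\sum_{n\ge1}\frac{(-1)^{n-1}}{n}
     \sum_{[a_1\cdots a_n]=a}\ov a_1\cdots\ov a_n,\qquad a\in\Ab .
\]
\end{proposition}

The notions of character, primitive series, polynomial, cumulant and order
depend only on the graded Hopf algebra. Convergence is preserved as well. Indeed
\eqref{eq:Hof} has at most $2^{|w|}$ terms, each of grade $g(w)$, so that
$|\la w^0,K\ra|\le(2C)^{g(w)}$. \emph{We may therefore assume that the bracket
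is zero, and we do so until the end of Section \ref{sec:quad}.}

For the second change of basis, let $\eul=\log^\ast(\mathrm{Id})$ be the
convolution logarithm of the identity of the shuffle Hopf algebra, also called
the Eulerian idempotent. For non-empty $w$ we have
\begin{align}
  \eul(w)&=\sum_{k\ge1}\frac{(-1)^{k-1}}{k}\sum_{w=u_1\cdots u_k}
           u_1\sh\cdots\sh u_k,\label{eq:log}\\
  w&=\sum_{n\ge1}\frac1{n!}\sum_{w=w_1\cdots w_n}
           \eul(w_1)\sh\cdots\sh\eul(w_n).\label{eq:exp}
\end{align}
The second identity is $\mathrm{Id}=\exp^\ast(\eul)$. Moreover
$\eul(u\sh v)=0$ for non-empty $u$ and $v$, see \cite[Chapter 3]{Reu}.

\begin{lemma}[Primitive expansion]\label{lem:prim}
Let $K$ have order at most $m$, where $m\ge1$. For non-empty words set
\[
  \kappa_n(w_1,\ldots,w_n)=\frac1{n!}\,\la\eul(w_1)\sh\cdots\sh\eul(w_n),K\ra .
\]
The functions $\kappa_n$ are symmetric and have the following properties.
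\begin{enumerate}
\item We have
$K=\sum_{n=1}^m\sum_{w_1,\ldots,w_n}\kappa_n(w_1,\ldots,w_n)\,\ov w_1\cdots\ov w_n$.
\item Each homogeneous component of
$\sum\kappa_n(w_1,\ldots,w_n)\,\ov w_1\otimes\cdots\otimes\ov w_n$ lies in
$\cL^{\otimes n}$.
\item We have $m!\,\kappa_m(w_1,\ldots,w_m)=\la w_1\sh\cdots\sh w_m,K\ra$.
\item If $\Ab$ consists of $d$ letters of grade one and $K$ is convergent, then
there is $C_0\ge1$ such that for all $l$
\begin{equation}\label{eq:C0}
  \sum_{n=1}^m\ \sum_{|w_1|+\cdots+|w_n|=l}|\kappa_n(w_1,\ldots,w_n)|\le C_0^{\,l}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The series $K$ vanishes on shuffle products of more than $m$ non-empty words.
Pairing \eqref{eq:exp} with $K$ gives the first claim, and inserting
\eqref{eq:log} into $\kappa_m$ gives the third. In each argument $\kappa_n$
vanishes on products $u\sh v$ of non-empty words. The tensor is therefore
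primitive in each factor, which is the second claim.

For the last claim, insert \eqref{eq:log} into $\kappa_n$. For words of total
length $l$ this produces at most $2^l$ shuffle products, with coefficients of
modulus at most one. Only those with at most $m$ factors contribute, and each of
them is a sum of at most $m^l$ words. Hence $|\kappa_n|\le(2mC)^l$. There are at
most $(2d)^l$ tuples of total length $l$, so $C_0=4dmC$ will do.
\end{proof}

Conversely, by the Leibniz rule a product of $m$ primitive elements has order at
most $m$. The order is thus the Poincar\'e--Birkhoff--Witt degree of \cite{CFR}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Representations and positivity}\label{sec:pos}

\emph{In Sections \ref{sec:pos}--\ref{sec:quad} the alphabet consists of $d$
letters of grade one, and $K$ is the cumulant of a random character $X$. We
assume that $K$ is convergent and of finite order $m\ge1$.} The coefficients
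$\kappa_n$ and the constant $C_0$ are those of Lemma \ref{lem:prim}. For a
matrix $B$ we write $\|B\|$ for its Euclidean operator norm and $\alpha(B)$ for
the largest real part of an eigenvalue.

\begin{definition}[Admissible map]
Let $\psi$ be a real-linear map from the span of the non-empty dual words to the
operators on a finite-dimensional complex Hilbert space. We call $\psi$
\emph{admissible} if its restriction to $\cL$ is a Lie algebra morphism and
$\sup_w(2C_0)^{|w|}\|\psi(\ov w)\|<\infty$. We then set
\begin{equation}\label{eq:psiK}
  \psi\{K\}=\sum_{n=1}^m\sum_{w_1,\ldots,w_n}\kappa_n(w_1,\ldots,w_n)\,
            \psi(\ov w_1)\cdots\psi(\ov w_n).
\end{equation}
\end{definition}

The sum converges absolutely by \eqref{eq:C0}. Let $\rho$ be the algebra
morphism that agrees with $\psi$ on letters. It agrees with $\psi$ on $\cL$. By
parts 1 and 2 of Lemma \ref{lem:prim}, the terms of total length $l$ in
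\eqref{eq:psiK} add up to the image under $\rho$ of the component of $K$ of
degree $l$.

If $\psi$ is admissible, then so are the maps given by
\[
  \psi_s(\ov w)=s^{|w|}\psi(\ov w)\quad(0\le s\le1),\qquad
  \widetilde\psi(\ov w)S=\psi(\ov w)S+S\psi(\ov w)^\ast .
\]
The second one acts on the space of matrices $S$ and preserves the Hermitian
matrices. The next lemma is the only place in Sections
\ref{sec:pos}--\ref{sec:quad} where the random character is used.

\begin{lemma}\label{lem:jensen}
Let $\psi$ be admissible, and put $M=\exp(\psi\{K\})$ and
$\Phi=\exp(\widetilde\psi\{K\})$. Then $\Phi(S)\ge MSM^\ast$ for every positive
semidefinite matrix $S$.
\end{lemma}

\begin{proof}
For complex $s,t$ with $|s|,|t|<2$ put
$\psi_{s,t}(\ov w)S=s^{|w|}\psi(\ov w)S+t^{|w|}S\psi(\ov w)^\ast$. This is a Lie
algebra morphism on $\cL$. By \eqref{eq:C0}, formula \eqref{eq:psiK} defines a
holomorphic function $\cT(s,t)=\psi_{s,t}\{K\}$ on this bidisc. The algebra
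morphism that agrees with $\psi_{s,t}$ on letters is
\[
  \rho_{s,t}(\ov w)S=\sum_{u,v}\la u\sh v,\ov w\ra\,s^{|u|}t^{|v|}\,
                      \rho(\ov u)S\rho(\ov v)^\ast ,
\]
where $u$ and $v$ may be empty. As observed above, the Taylor series of $\cT$ is
$\rho_{s,t}(K)$. The Taylor series of $\exp\cT$ is therefore
$\rho_{s,t}(\Eb[X])$. Since $X$ is a character,
\[
  \exp(\cT(s,t))S=\sum_{u,v}\Eb[X_uX_v]\,s^{|u|}t^{|v|}\,
                   \rho(\ov u)S\rho(\ov v)^\ast .
\]
When its terms are grouped by $(|u|,|v|)$, this series converges absolutely on
the bidisc, because it is the Taylor series of a holomorphic function there.

Let $G_l=\sum_{|u|\le l}X_u\,\rho(\ov u)$. Taking $(s,t)=(1,1)$ and
$(s,t)=(1,0)$ gives $\Phi(S)=\lim_l\Eb[G_lSG_l^\ast]$ and $M=\lim_l\Eb[G_l]$.
The claim follows from $\Eb[(G_l-\Eb G_l)S(G_l-\Eb G_l)^\ast]\ge0$.
\end{proof}

We use the Perron--Frobenius theorem for cones \cite{Bir}: if a linear map of a
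finite-dimensional real vector space preserves a closed convex cone that has
non-empty interior and contains no line, then its spectral radius is an
eigenvalue with an eigenvector in the cone.

\begin{proposition}[Spectral inequality]\label{prop:perron}
Let $\psi$ be admissible. There are a non-zero positive semidefinite matrix $S$
and a real number $\lambda$ such that
\[
  \widetilde\psi\{K\}S=\lambda S,\qquad \lambda\ge2\,\alpha(\psi\{K\}).
\]
\end{proposition}

\begin{proof}
Put $\cT=\widetilde\psi\{K\}$ and write $r(\cdot)$ for the spectral radius. By
Lemma \ref{lem:jensen} and induction, $\Phi^n(I)\ge M^n(M^n)^\ast$. Hence
$r(\Phi)\ge r(M)^2=\exp(2\alpha(\psi\{K\}))$. The map $\Phi$ preserves the cone
of positive semidefinite matrices, so $\Phi(S)=r(\Phi)S$ for some non-zero
$S\ge0$.

Suppose first that no two eigenvalues of $\cT$ differ by a non-zero integer
multiple of $2\pi\ii$. The exponential function is then injective on a
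neighbourhood of the spectrum of $\cT$, so $\cT$ is a polynomial in $\Phi$. Thus
$\cT S=\lambda S$ with $\ee^\lambda=r(\Phi)$. The number $\lambda$ is real
because $\cT S$ is Hermitian. This proves the claim in this case.

In general, let $\cT_s=\cT(s,s)$ be as in the preceding proof. For each integer
$q\ne0$ the function
\[
  s\longmapsto\det(\cT_s\otimes I-I\otimes\cT_s-2\pi\ii q)
\]
is holomorphic for $|s|<2$. It does not vanish at $s=0$, where $\cT_0=0$. So the
first case applies to $\psi_s$ for all but countably many $s\in[0,1]$. Let $s$
tend to $1$ through such values and normalise the eigenvectors to have trace
one. A subsequence of them converges, and so do the corresponding eigenvalues.
Since $\alpha$ is continuous, the limit has the required properties.
\end{proof}

We also need a lower bound for $\alpha$ near a Hermitian matrix. Bounds with a
logarithmic loss in the dimension go back to Kahan \cite{Kah}. The following
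version has a short proof.

\begin{lemma}\label{lem:kahan}
Let $D$ and $B$ be $n\times n$ matrices, with $D$ Hermitian. Then
\[
  \alpha(D+B)\ge\alpha(D)-3\|B\|\log(2n).
\]
\end{lemma}

\begin{proof}
Assume $B\ne0$ and put $\beta=1/(3\|B\|)$. For $t_0,\ldots,t_j\ge0$ with sum
$\beta$, H\"older's inequality for Schatten norms gives
$|\tr(\ee^{t_0D}B\ee^{t_1D}\cdots B\ee^{t_jD})|\le\|B\|^j\tr\ee^{\beta D}$.
Summing the Dyson series, we obtain
\[
  |\tr\ee^{\beta(D+B)}-\tr\ee^{\beta D}|
  \le(\ee^{1/3}-1)\tr\ee^{\beta D}\le\tfrac12\tr\ee^{\beta D}.
\]
Therefore
$n\,\ee^{\beta\alpha(D+B)}\ge|\tr\ee^{\beta(D+B)}|\ge\frac12\ee^{\beta\alpha(D)}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The rotation vector fields}\label{sec:vf}

This section contains the main step of the paper.

\begin{theorem}\label{thm:order}
The order $m$ of $K$ is at most two.
\end{theorem}

We first construct the representation to which Proposition \ref{prop:perron}
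will be applied. For $j\ge1$ consider matrices indexed by the words of length
$j$, with matrix units $E_{u,v}$. Introduce a commuting variable $z_u$ for each
non-empty word $u$.

\begin{definition}[Rotation vector fields]
Let $\Gamma_j$ be the algebra morphism defined on letters by
$\Gamma_j(\ov a)=\sum_{|u|=j-1}E_{au,\,ua}$. For a non-empty word $w$ define the
linear vector field
\[
  V_j(\ov w)=\sum_{|u|=|v|=j}\Gamma_j(\ov w)_{u,v}\;z_u\frac{\partial}{\partial z_v},
\]
and extend $V_j$ linearly.
\end{definition}

\begin{lemma}\label{lem:rot}
The restriction of $V_j$ to $\cL$ is a Lie algebra morphism. Each $V_j(\ov w)$
is a sum of at most $d^j$ terms $z_u\,\partial/\partial z_v$. If $|w|=j$, then
$V_j(\ov w)=z_w\,\partial/\partial z_w$.
\end{lemma}

\begin{proof}
The linear map $E_{u,v}\mapsto z_u\,\partial/\partial z_v$ preserves
commutators, which gives the first claim. Row $u$ of $\Gamma_j(\ov a)$ is zero
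unless $u$ begins with $a$. In that case its only non-zero entry is a $1$, in
the column obtained by moving the first letter of $u$ to the end. So each row of
$\Gamma_j(\ov w)$ is zero or has a single non-zero entry, equal to $1$. If
$|w|=j$, then row $u$ is non-zero exactly when $u=w$, and $j$ rotations return
$w$ to itself. Hence $\Gamma_j(\ov w)=E_{w,w}$.
\end{proof}

Thus $V_j$ acts diagonally on monomials for words of length $j$. We now add the
$V_j$ with weights chosen so that $V_j$ dominates at length $j$. By part 3 of
Lemma \ref{lem:prim}, $\kappa_m$ is not identically zero. Let $N$ be the least
total length of a tuple on which $\kappa_m$ does not vanish. Fix
$\theta\in\Rb$, let $R\ge2C_0$ be an integer, and put
\[
  b=(N+1)(2N+1),\qquad k_j=R^{\,bN-j^2},\qquad
  c_j=\ee^{\ii\theta/j}R^{\,2j-b}\qquad(1\le j\le N).
\]
Let $\mathcal P$ be the space of complex polynomials in the variables $z_u$,
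$1\le|u|\le N$, which for each $j$ have degree at most $k_j$ in the variables
with $|u|=j$. We declare the monomials $z^p=\prod_uz_u^{p_u}$ to be an
orthonormal basis of $\mathcal P$. The $V_j(\ov w)$ preserve $\mathcal P$, and
we define operators on $\mathcal P$ by
\begin{equation}\label{eq:psi}
  \psi(\ov w)=\sum_{j=1}^Nc_j^{|w|}\,V_j(\ov w).
\end{equation}
The summands involve disjoint sets of variables, so $\psi$ is a Lie algebra
morphism on $\cL$.

In the rest of this section $R\to\infty$, and implied constants do not depend on
$R$ or on the words involved. In particular $\log\dim\mathcal P=O(\log R)$. To a
monomial $z^p$ we attach the point $x(p)=(p_u/k_{|u|})_u$ of the product of
simplices
\[
  \Pi=\Bigl\{(x_u)_{1\le|u|\le N}:\ x_u\ge0,\ \sum_{|u|=j}x_u\le1
       \text{ for }1\le j\le N\Bigr\}.
\]
Since every $k_j$ tends to infinity, these points become dense in $\Pi$.

For $l\ge1$ define the integer
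\[
  \omega(l)=b(N-l)+\max_{1\le j\le N}(2lj-j^2),
\]
and call $\omega(|w_1|)+\cdots+\omega(|w_n|)$ the \emph{weight} of the tuple
$(w_1,\ldots,w_n)$. Among the $m$-tuples of total length $N$ on which
$\kappa_m\ne0$, let $\omega_\ast$ be the largest weight. Call those of weight
$\omega_\ast$ \emph{leading}, and set
\[
  \sigma(x)=\sum_{(w_1,\ldots,w_m)\text{ leading}}
            \kappa_m(w_1,\ldots,w_m)\,x_{w_1}\cdots x_{w_m}.
\]
This is a real homogeneous polynomial of degree $m$. It is non-zero, because
$\kappa_m$ is symmetric and so no cancellation occurs.

\begin{lemma}[Almost diagonal form]\label{lem:diag}
The map $\psi$ in \eqref{eq:psi} is admissible. Let $D$ be the diagonal matrix
with entries $\sigma(x(p))$. Then
\begin{equation}\label{eq:diag1}
  \bigl\|R^{-\omega_\ast}\psi\{K\}-\ee^{\ii m\theta}D\bigr\|=O(1/R).
\end{equation}
For every matrix $S$ with entries of modulus at most one, and uniformly in $S$,
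$p$ and $q$,
\begin{equation}\label{eq:diag2}
  R^{-\omega_\ast}\bigl(\widetilde\psi\{K\}S\bigr)_{pq}
  =\sigma\bigl(\ee^{\ii\theta}x(p)+\ee^{-\ii\theta}x(q)\bigr)S_{pq}+O(1/R).
\end{equation}
\end{lemma}

\begin{proof}
Let $\|B\|_\circ$ be the larger of the maximal absolute row sum and the maximal
absolute column sum of $B$. This norm is submultiplicative and dominates
$\|B\|$. For $|u|=|v|=j$, the matrix of $z_u\,\partial/\partial z_v$ has at most
one non-zero entry in each row and column, and its entries are at most $k_j$.
Hence $\|V_j(\ov w)\|_\circ\le d^jk_j$. For $|w|=l$, the $j$-th term of
\eqref{eq:psi} therefore has norm at most
\[
  d^jk_j|c_j|^l=d^jR^{\,b(N-l)+2lj-j^2}.
\]
If $l\le N$, the exponent is largest at $j=l$ and is smaller by $(l-j)^2$ at the
other values of $j$. Let $D_w$ be the diagonal matrix with entries $x_w(p)$. By
Lemma \ref{lem:rot}, in the norm $\|\cdot\|_\circ$,
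\begin{equation}\label{eq:single}
  R^{-\omega(|w|)}\psi(\ov w)=
  \begin{cases}
    \ee^{\ii\theta}D_w+O(1/R)&\text{if }|w|\le N,\\
    O(1)&\text{for all }w.
  \end{cases}
\end{equation}
We also have
\begin{equation}\label{eq:omega}
  b(N-l)\le\omega(l)\le bN-(b-2N)\,l .
\end{equation}
As $b-2N\ge1$ and $R\ge2C_0$, it follows that $\psi$ is admissible.

We now estimate the terms of \eqref{eq:psiK}. The lower bound in
\eqref{eq:omega} gives $\omega_\ast\ge(m-1)bN$. Consider an $n$-tuple of total
length $l$. If $n<m$, its weight is at most $(m-1)bN-l$. If $n=m$ and
$l\ge N+1$, its weight is at most
\[
  mbN-(b-2N-1)\,l-l\le(m-1)bN-l,
\]
because $(b-2N-1)(N+1)=bN$. In both cases the weight is at most
$\omega_\ast-l$. By \eqref{eq:C0} and \eqref{eq:single}, all these tuples
together contribute $O\bigl(\sum_{l\ge1}C_0^lR^{-l}\bigr)=O(1/R)$ to
$R^{-\omega_\ast}\psi\{K\}$. By the choice of $N$, the remaining non-zero terms
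come from the finitely many $m$-tuples of total length $N$. Those that are not
leading have weight at most $\omega_\ast-1$ and contribute $O(1/R)$. By
\eqref{eq:single} the leading ones contribute $\ee^{\ii m\theta}D+O(1/R)$. This
proves \eqref{eq:diag1}.

For \eqref{eq:diag2}, equip the matrices $S$ with the norm
$\max_{p,q}|S_{pq}|$. The maps $S\mapsto BS$ and $S\mapsto SB^\ast$ then have
operator norm at most $\|B\|_\circ$. So \eqref{eq:single} holds for
$\widetilde\psi$ in this operator norm, with $\ee^{\ii\theta}D_w$ replaced by the
map that multiplies $S_{pq}$ by
$\ee^{\ii\theta}x_w(p)+\ee^{-\ii\theta}x_w(q)$. The same summation over tuples
gives \eqref{eq:diag2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Take $\theta=\pi r/m$ with $r$ an integer, so that
$\ee^{\ii m\theta}D=(-1)^rD$ is Hermitian. By \eqref{eq:diag1} and Lemma
\ref{lem:kahan},
\[
  R^{-\omega_\ast}\alpha(\psi\{K\})\ge\max_p\,(-1)^r\sigma(x(p))
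  -O\Bigl(\frac{\log R}{R}\Bigr).
\]
Let $S$ and $\lambda$ be as in Proposition \ref{prop:perron}. Since
$|S_{pq}|^2\le S_{pp}S_{qq}$, we can scale $S$ so that all its entries have
modulus at most one and $S_{pp}=1$ for some $p$. The $(p,p)$ entry of
\eqref{eq:diag2} then reads
\[
  R^{-\omega_\ast}\lambda=(2\cos\theta)^m\sigma(x(p))+O(1/R).
\]
We insert both estimates into $\lambda\ge2\alpha(\psi\{K\})$ and let
$R\to\infty$. This gives, for every integer $r$,
\begin{equation}\label{eq:key}
  2\max_{x\in\Pi}\,(-1)^r\sigma(x)\le
  \max_{x\in\Pi}\,\Bigl(2\cos\frac{\pi r}{m}\Bigr)^m\sigma(x).
\end{equation}

Put $\mu_\pm=\max_\Pi(\pm\sigma)$ and $\mu=\max(\mu_+,\mu_-)$. We have
$\mu_\pm\ge0$ because $0\in\Pi$. We have $\mu>0$ because $\sigma\ne0$ and $\Pi$
has non-empty interior.

Suppose that $m\ge3$. If $m\ne4$, the interval $[m/3,2m/3]$ contains two
consecutive integers: $1,2$ for $m=3$ and $2,3$ for $m=5$, while for $m\ge6$ it
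has length at least two. For these two values of $r$ we have
$|2\cos(\pi r/m)|\le1$. So \eqref{eq:key} gives $2\mu_+\le\mu$ and
$2\mu_-\le\mu$, whence $\mu=0$. If $m=4$, then $r=2$ gives $\mu_+=0$, and $r=1$
gives $2\mu_-\le4\mu_+=0$. Both cases contradict $\mu>0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The quadratic part}\label{sec:quad}

Inequality \eqref{eq:key} involves only the leading tuples. To determine the
sign of the whole quadratic part we use unitary representations.

\begin{proposition}\label{prop:psd}
If $m=2$, then $\sum_{u,v}\kappa_2(u,v)\,\xi(u)\xi(v)\ge0$ for every finitely
supported real function $\xi$ on the non-empty words.
\end{proposition}

\begin{proof}
Let $\mathcal B$ be the Banach space of real functions on the non-empty words
with finite norm $\sup_w(2C_0)^{|w|}|\xi(w)|$. By \eqref{eq:C0}, the quadratic
form $Q(\xi)=\sum_{u,v}\kappa_2(u,v)\xi(u)\xi(v)$ is continuous on $\mathcal B$.
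Regard $\xi$ as a linear form on the span of the dual words. By part 2 of Lemma
\ref{lem:prim}, $Q(\xi)$ depends only on the restriction of $\xi$ to $\cL$.

Let $U$ be an algebra morphism sending each letter to a skew-Hermitian
$n\times n$ matrix of norm at most $1/(2C_0)$. For $y\in\Cb^n$ put
$\zeta(w)=y^\ast U(\ov w)y$ and $\xi=\operatorname{Im}\zeta$. Let
$\Xi\subset\mathcal B$ be the set of all functions $\xi$ obtained in this way,
for all $n$. We first show that $Q\ge0$ on $\Xi$. By homogeneity we may assume
$\|y\|=1$.

On the symmetric tensors in $(\Cb^n)^{\otimes k}$, let $\psi(\ov w)$ be the sum
of the actions of $U(\ov w)$ on the $k$ factors. This map is admissible, and
$\psi(H)$ is skew-Hermitian for $H\in\cL$. Hence
$\tr(\widetilde\psi(H)S)=0$ for all $S$. By part 2 of Lemma \ref{lem:prim} it
follows that $\tr(\widetilde\psi\{K\}S)=0$. So $\lambda=0$ in Proposition
\ref{prop:perron}, and $\alpha(\psi\{K\})\le0$.

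Write $\psi\{K\}=B+D$, where $B$ and $D$ are the parts of \eqref{eq:psiK} with
one and two factors. By \eqref{eq:C0} we have $\|B\|\le k$. The operator $D$ is
Hermitian, since each of its homogeneous parts is a real linear combination of
squares $\psi(H)^2$ with $H\in\cL$. The dimension is at most $(k+1)^n$, so Lemma
\ref{lem:kahan} gives $\alpha(D)\le O(k\log k)$. On the other hand
$\zeta=\ii\xi$ on $\cL$, and therefore
\[
  (y^{\otimes k})^\ast D\,y^{\otimes k}
  =\sum_{u,v}\kappa_2(u,v)\bigl(k(k-1)\zeta(u)\zeta(v)+k\,\zeta(uv)\bigr)
  =-k(k-1)Q(\xi)+O(k).
\]
The left-hand side is at most $\alpha(D)$. Letting $k\to\infty$ gives
$Q(\xi)\ge0$.

Direct sums, rescaling of $y$ and complex conjugation show that $\Xi$ is a
linear subspace of $\mathcal B$. For $\xi\in\Xi$ let $\xi^{[j]}$ be its part
supported on the words of length $j$. For $-1<s<1$, multiplying the matrices
$U(\ov a)$ by $s$ shows that $\sum_js^j\xi^{[j]}\in\Xi$. This power series
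converges in $\mathcal B$. Differentiating at $s=0$, we see that every
$\xi^{[j]}$ lies in the closure of $\Xi$, on which $Q\ge0$.

It remains to show that the $\xi^{[j]}$ span the dual of the degree $j$
component of $\cL$. Otherwise there is a non-zero $H\in\cL$ of degree $j$ with
$y^\ast U(H)y=0$ for all $U$ and $y$ as above, so that $U(H)=0$. The entries of
$U(H)$ are polynomials in the entries of the $U(\ov a)$, and the skew-Hermitian
matrices are a real form of the complex matrices. So $H$ vanishes under every
substitution of complex matrices for the letters. This contradicts
$\Gamma_j(H)=\sum_{|w|=j}\la w,H\ra E_{w,w}\ne0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Marcinkiewicz theorem}\label{sec:main}

We return to a general alphabet and bracket, as in Section \ref{sec:char}. A
sequence of series is called \emph{locally finite} if, in each grade, only
finitely many of its members have a non-zero component.

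\begin{theorem}[Marcinkiewicz theorem for expected signatures]\label{thm:main}
Let $K$ be a convergent series of finite order with $\la\mathbf 1,K\ra=0$. Then
$K$ is the cumulant of a random character $X$ if and only if
\[
  K=H_0+\frac12\sum_{r\ge1}H_r^2
\]
for a locally finite sequence of primitive series $H_0,H_1,\ldots$. If such a
$K$ is a polynomial, then the $H_r$ can be chosen to be finitely many primitive
polynomials, and $X$ has the law of the solution of \eqref{eq:BM} at time one.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:Hof} and the paragraph following it, we may assume that
the bracket is zero.

Suppose that $K$ has the stated form. Then \eqref{eq:BM} can be solved grade by
grade, and each coefficient of $X_t$ is a finite linear combination of iterated
Stratonovich integrals of time and the $W^r$. The series $X_t$ is a character,
because these integrals obey the shuffle relations and the $H_r$ are primitive.
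In It\^o form the equation is $\dd X_t=X_tK\,\dd t+\sum_rX_tH_r\,\dd W^r_t$.
Hence $\Eb[X_1]=\exp K$.

Conversely, let $K$ be the cumulant of $X$. The words over a finite subset of
$\Ab$ span a Hopf subalgebra. The restriction of $X$ to it is a random character
whose cumulant is the restriction of $K$. This restriction has finite order, and
it remains convergent when every letter is given grade one. If it is non-zero,
Sections \ref{sec:pos}--\ref{sec:quad} apply to it. Any finite set of words
involves only finitely many letters. By Theorem \ref{thm:order}, $K$ therefore
has order at most two. Apply Lemma \ref{lem:prim} with $m=2$. By Proposition
\ref{prop:psd}, the kernel $\kappa_2(u,v)=\frac12\la u\sh v,K\ra$ is positive
semidefinite.

Let $h_1,h_2,\ldots$ be a homogeneous basis of $\cL$, ordered by grade. By Lemma
\ref{lem:prim},
\[
  K=H_0+\frac12\sum_{i,j}q_{ij}h_ih_j,\qquad\text{where}\qquad
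  \sum_{i,j}q_{ij}\,h_i\otimes h_j=2\sum_{u,v}\kappa_2(u,v)\,\ov u\otimes\ov v
\]
and $H_0=\sum_w\kappa_1(w)\,\ov w$ is primitive. The matrix $(q_{ij})$ is
positive semidefinite. The Cholesky factorisation gives
$q_{ij}=\sum_r\gamma_{ir}\gamma_{jr}$ with $\gamma_{ir}=0$ for $r>i$. The series
$H_r=\sum_{i\ge r}\gamma_{ir}h_i$ are primitive, form a locally finite sequence,
and yield the required formula.

Finally, let $K$ be a polynomial. Then $\kappa_1$ and $\kappa_2$ have finite
support. So $q_{ii}=0$ for large $i$, and only finitely many $\gamma_{ir}$ are
non-zero. We have
\[
  \Eb[X_w^2]=\la w\sh w,\exp K\ra .
\]
This vanishes if $w$ contains a letter that does not occur in $K$, so we may
assume that the alphabet is finite. The coefficients of $\exp K$ decay faster
than any geometric sequence in the word length, and $w\sh w$ is a sum of at most
$4^{|w|}$ words of length $2|w|$. Hence $\sum_ws^{|w|}\,\Eb|X_w|<\infty$ for all
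$s>0$. Thus $\Eb[X]$, and almost surely $X$, have infinite radius of
convergence. By \cite[Proposition 6.1]{CL}, two random group-like series with
these properties and the same expectation have the same law. We apply this to
$X$ and to the solution of \eqref{eq:BM} at time one.
\end{proof}

\begin{corollary}[Conjecture 1 of \cite{CFR}]
Let $X$ be a random group-like tensor series over $\Rb^d$ with integrable
coefficients. If $\log\Eb[X]$ is a polynomial, then it lies in $\cL+\cL\cL$.
\end{corollary}

For It\^o signatures the $H_r$ in Theorem \ref{thm:main} are Lie series in the
elements $\ov a^{\,0}$. For example, the cumulant of a Wiener process is
$\ov{1^{(2)}}=(\ov{1^{(2)}})^0+\frac12\ov1\,\ov1$. The passage to primitive
generators is available in greater generality.

\begin{corollary}[Hopf algebras with free dual]\label{cor:free}
Let $\mathcal H$ be a graded connected commutative real Hopf algebra with
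finite-dimensional components, whose graded dual is free as a graded associative
algebra. An element of the graded dual is the cumulant of a random character of
$\mathcal H$ if and only if it has the form \eqref{eq:Gauss} with finitely many
primitive elements $H_r$ of the graded dual.
\end{corollary}

\begin{proof}
By \cite[Lemma 22]{PR}, in the form recalled in \cite[Section 6]{EPW}, the map
$\log^\ast(\mathrm{Id})$ sends homogeneous free generators of the graded dual to
primitive free generators. So $\mathcal H$ is a shuffle Hopf algebra over a
graded alphabet, and Theorem \ref{thm:main} applies.
\end{proof}

This covers the Connes--Kreimer Hopf algebra, and hence signatures of branched
rough paths, see \cite{BC}. The freeness assumption cannot be omitted.

\begin{proposition}[Failure on the Heisenberg group]\label{prop:heis}
Consider the Lie algebra with basis $h_1,h_2,h_3$, where
$h_3=h_1h_2-h_2h_1$ is central. For small $\varepsilon>0$ there is a random
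element $X$ of the corresponding group, with moments of all orders, such that in
the completed enveloping algebra
\[
  \log\Eb[X]=\tfrac12(h_1^2+h_2^2+h_3^2)-\varepsilon h_3^4 .
\]
\end{proposition}

\begin{proof}
Let $W$ be a planar Wiener process at time one and $A$ its L\'evy area. The
element $\exp(W^1h_1+W^2h_2+Ah_3)$ has expectation $\exp\frac12(h_1^2+h_2^2)$.
By L\'evy's formula \cite{Lev},
\[
  \Eb[\ee^{\ii tA}\mid W]=\frac{t/2}{\sinh(t/2)}\,
  \exp\Bigl(-|W|^2\sum_{n\ge1}\frac{t^2}{t^2+4\pi^2n^2}\Bigr).
\]
The second factor is a convergent product of compound Poisson characteristic
functions. So $(W,A)$ has the law of $(W,A'+\Lambda)$, where $\Lambda$ is
independent of $(W,A')$ and has density $f(s)=\frac\pi2\cosh^{-2}(\pi s)$. All
these variables have moments of all orders. Note that
$\ee^{-2\pi|r|}\le f(s-r)/f(s)\le\ee^{2\pi|r|}$.

Let $k_\varepsilon$ be the real function with Fourier transform
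$\exp(-t^2/2-\varepsilon t^4)$. Shifting the contour to
$\operatorname{Im}t=\pm7$ and using dominated convergence gives
$\sup_r\ee^{7|r|}|k_\varepsilon(r)-k_0(r)|\to0$ as $\varepsilon\downarrow0$.
Since $7>2\pi$, for small $\varepsilon$ we have
\[
  \frac{(f\ast k_\varepsilon)(s)}{f(s)}\ge\int\ee^{-2\pi|r|}k_0(r)\,\dd r
  -\int\ee^{2\pi|r|}|k_\varepsilon(r)-k_0(r)|\,\dd r>0 .
\]
Thus $f\ast k_\varepsilon$ is a probability density with moments of all orders.
Replace $\Lambda$ by an independent variable with this density. As $h_3$ is
central, the expectation is multiplied by
$\exp(\frac12h_3^2-\varepsilon h_3^4)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding Remarks}\label{sec:end}

The classical theorem of Marcinkiewicz leaves no room between Gaussian laws and
laws with infinitely many non-zero cumulants. We have proved the same dichotomy
for expected signatures, both geometric and of It\^o type: a convergent
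signature cumulant either has infinite order or is the generator of a Brownian
motion with drift. In particular the conjecture of \cite{CFR} holds. The passage
to free primitive generators, taken from \cite{EPW}, allowed us to assign
arbitrary vector fields to the letters in the It\^o case as well. Proposition \ref{prop:heis} shows that
without this freedom the result can fail. We have not decided whether
convergence can be dropped for cumulants of finite order, and we have proved
uniqueness in law only for polynomial cumulants.

\end{document}
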